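\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^{n\times n}_{\mathrm{sym}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal masses in elasticity]{Absolute continuity and uniqueness of optimal mass distributions in linear elasticity}
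\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of distributing a given amount of linearly elastic material so as to minimize the compliance. In the formulation of Bouchitt\'e and Buttazzo the optimal mass is a measure. We prove that it is unique and absolutely continuous, for every Hooke law and in every dimension, if the body force is locally of bounded deformation. For square integrable forces we prove absolute continuity under an algebraic condition on the Hooke law, which holds for isotropic sheets in plane stress. In a clamped Lipschitz domain we obtain an $L^p$ bound on the density for some $p>1$.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (MSC2020):} 74P05, 49Q10, 49Q20, 35B65.

\section{Introduction}

This paper is concerned with the stiffest way of distributing a prescribed amount of elastic material under a given load. Bouchitt\'e, Buttazzo and Seppecher \cite{BBS,BB} showed that the problem has a solution if the mass is allowed to be a measure, and characterized the solutions by a system of Monge--Kantorovich type. In the scalar version of the model the optimal mass is the transport density of Monge's problem. It is unique and absolutely continuous whenever the source is integrable \cite{Amb,DP,FM}. For elasticity both questions have, to our knowledge, remained open: it was not known whether a smooth load can be optimally carried by bars or membranes, nor whether it determines the optimal structure. We show that neither concentration nor non-uniqueness can occur.

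Our main tool comes from perfect plasticity. It is the local estimate by difference quotients with which Gidoni, Maggiani and Scala \cite{GMS} proved $H^1_\loc$ regularity of the stress in plastic plates, and which has its origin in \cite{BF,DM} (see also \cite{BGM}). In plasticity the stress is constrained and the strain is a measure. In mass optimization the roles are exchanged, and the estimate yields a derivative of the strain in $L^2$ of the optimal mass.

\subsubsection*{Formulation of the problem}
Let $\Om\subset\R^n$, $n\ge2$, be open. The structure is clamped on $\partial\Om$, which may be empty, and is loaded by a body force $f$. Let $\C$ be the Hooke law, $|\xi|_\C:=(\C\xi:\xi)^{1/2}$ the corresponding norm on strains, and $\rho$ the dual norm on stresses. The \emph{compliance} of a positive measure $\mu$ on $\Om$ is
\begin{equation}\label{compl}
\mathcal C(\mu):=\sup\Big\{\int_\Om f\cdot v\,dx-\frac12\int_\Om|Ev|_\C^2\,d\mu:\ v\in C_c^\infty(\Om;\R^n)\Big\},
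\end{equation}
where $Ev$ is the symmetric gradient. An \emph{optimal mass} minimizes $\mathcal C$ among measures of given total mass. Up to a constant factor, the optimal masses are the measures $\mu=\rho(\sigma)$, where $\sigma$ solves
\begin{equation}\label{P}
Z:=\min\Big\{\int_\Om\rho(\sigma):\ \sigma\in M_b(\Om;\M),\ -\Div\sigma=f\text{ in }\Om\Big\}.
\end{equation}
The optimality conditions involve a displacement $u$ and read as follows.
\begin{itemize}
\item[(mk1)] \emph{Equilibrium:} $-\Div\sigma=f$.
\item[(mk2)] \emph{Strain constraint:} $|Eu|_\C\le1$.
\item[(mk3)] \emph{Constitutive law:} $\sigma=\mu\,\C Eu$, and $|Eu|_\C=1$ $\mu$-a.e.
\end{itemize}
Since $\mu$ might be singular, (mk3) is understood in the weak form of Definition~\ref{def:cal}. For $n=2$ this is the variable thickness sheet problem \cite{RT} without bounds on the thickness. For $\C=\mathrm{Id}$ it is equivalent to free material design with the trace as cost \cite{BL}.

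\subsubsection*{Main result}
Our main result is Theorem~\ref{main}. It states that, for every $\Om$ and every $\C$,
\begin{equation}\label{intro1}
f\in BD_\loc(\Om)\quad\Longrightarrow\quad\text{the optimal mass is unique and belongs to }L^1(\Om).
\end{equation}
This covers all piecewise smooth body forces. No differentiability of $f$ is needed for absolute continuity if $\C$ satisfies the algebraic condition \eqref{cordes}: in that case
\begin{equation}\label{intro2}
f\in L^2_\loc(\Om;\R^n)\quad\Longrightarrow\quad\text{every optimal mass belongs to }L^1(\Om).
\end{equation}
The condition holds for isotropic sheets in plane stress with any Poisson ratio in $(-1,\frac12]$, and for three-dimensional isotropic bodies with Poisson ratio in $[-0.88,0.38]$. If $\Om$ is bounded and Lipschitz, we also bound the density in $L^p(\Om)$ for some $p>1$.

The estimates are local, so they also apply to design regions with a free boundary and to loads which are concentrated somewhere. In the interior, wherever the load is regular, the singular part of an optimal stress is in equilibrium by itself (Remark~\ref{rem:local}).

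\subsubsection*{Strategy of the proof}
As in \cite[Section~4]{GMS}, we test the equilibrium equation with a localized second difference of the displacement. The error produced by the cut-off involves the full gradient, which is not controlled pointwise by the strain. It is reduced to the strain by the identity $\partial_ju_i=2(Eu)_{ij}-\partial_iu_j$, and then absorbed thanks to the curvature of the constraint. The outcome, Proposition~\ref{prop:diff}, is a finite difference form of
\[
\int\varphi^2|\nabla Eu|^2\,d\mu\le C .
\]
It holds for every solution and requires no regularization.

This bound allows us to renormalize (mk1), regarded as a transport equation for $\mu$ (Proposition~\ref{prop:ren}). It follows that the absolutely continuous part of a solution, and the minimum of two solutions, still carry the load. Minimality then gives \eqref{intro1}. The truncation argument is modelled on the one used by Beck, Bul\'i\v cek, M\'alek and S\"uli \cite{BBMS} for strain-limiting materials, and the commutator argument on DiPerna and Lions \cite{DL}.

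For \eqref{intro2} we regularize the constraint and insert a power of the density in the estimate (Lemma~\ref{lem:app}), as De Pascale, Evans and Pratelli \cite{DEP} did in the scalar case. For symmetric gradients this produces a quadratic form without a definite sign, whence \eqref{cordes}. Inequalities of this kind underlie the second order estimates of Cianchi and Maz'ya \cite{CM}. We also recall a recent preprint by Behn, Cianchi, Diening and Peng on their analogue for the symmetric $p$-Laplace system, which we have not been able to consult. To reach every solution we add a penalization in a weak norm, in the spirit of \cite{BS}.

\subsubsection*{Comparison with the scalar case}
The scalar results \cite{EG,Amb,DP,FM,San} rest on the fact that the flux follows straight transport rays. No such description is available in elasticity, where the stress may have any rank and load paths bend. The proof in \cite{DEP} does not use rays, but its Bernstein-type computation requires the constrained quantity to be a gradient.

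In the vectorial setting, \cite{BB,BL} give existence, duality and optimality conditions in the class of measures. Petersson \cite{Pet} proves uniqueness of the optimal thickness of a sheet under regularity and biaxiality assumptions on the unknown optimal stress. The integrability result of \cite{BBMS} concerns strictly monotone laws, in which the stress is a function of the strain. In (mk3) the strain determines only the direction of the stress.

Our conclusions are still weaker than the scalar ones, where $f\in L^p$ implies $\mu\in L^p$ for all $p\in[1,\infty]$ (see \cite{San}). We do not prove this, and we do not know whether uniqueness holds for loads which are merely in $L^2$.

\medbreak
Section~2 collects the mathematical preliminaries. In Section~3 we set up the problem and discuss condition \eqref{cordes}. The local estimates are proved in Section~4, and the main theorem in Section~5.

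\section{Mathematical preliminaries and notations}

\subsubsection*{Measures}
We write $M_b(U;X)$ for the bounded Radon measures on an open set $U$ with values in $X$. The Lebesgue decomposition of a measure is $\mu=\mu^a+\mu^s$, and $\mu^a$ is identified with its density. We fix a radial mollifier $\kappa\in C_c^\infty(B_1)$, $\kappa\ge0$, with integral one. Like every nonnegative function in $C_c^2$, it satisfies $|\nabla\kappa|^2\le C\kappa$. For any kernel $k$ we set $k_\e:=\e^{-n}k(\cdot/\e)$. For functions and measures other than kernels, the subscripts $\e$ and $\delta$ denote convolution with $\kappa_\e$ and $\kappa_\delta$. Recall that $\mu_\e\to\mu^a$ a.e.\ as $\e\to0$.

\subsubsection*{Symmetric gradients}
Let $Ev:=\frac12(Dv+Dv^T)$. The space $BD(U)$ consists of the fields $v\in L^1(U;\R^n)$ with $Ev\in M_b(U;\M)$; see \cite{Tem}. For a symmetric matrix field $\xi$ we put $\B\xi:=2\Div\xi-\nabla\tr\xi$. Differentiating $\partial_jv_i=2(Ev)_{ij}-\partial_iv_j$ with respect to $x_j$ and summing, we find
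\begin{equation}\label{key}
\Delta v=\B(Ev).
\end{equation}
If $B$ is a ball of radius $r$ and $Ev\in L^\infty(B)$, the inequalities of Korn and Morrey give $v\in W^{1,s}(B)$ for all $s<\infty$, and a rigid motion $R$ such that
\begin{equation}\label{korn}
\|v-R\|_{L^\infty(B)}+r^{1/2}[v-R]_{C^{0,1/2}(B)}\le Cr\|Ev\|_{L^\infty(B)}.
\end{equation}
If $-\Div\sigma=f$ in $U$, with $\sigma$ a Radon measure and $f\in L^1_\loc$, then by mollification $\int Ev:d\sigma=\int f\cdot v\,dx$ for every $v\in C_c(U;\R^n)$ with $Ev$ continuous.

\subsubsection*{An averaging kernel}
Let $\omega:=\mathcal H^{n-1}(\partial B_1)$. For $0<|z|<1$ define
\[
K(z):=\frac1\omega|z|^{1-n},\qquad G(z):=\frac1\omega\int_{|z|}^1r^{1-n}(1-r)\,dr,
\]
and extend both by zero. Then $K$ is a probability density, $G\in W^{1,1}(\R^n)$, and a computation in polar coordinates gives
\begin{equation}\label{kernel}
\Delta G=K-\delta_0,\qquad|\nabla G|\le K .
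\end{equation}

\subsubsection*{Slow truncations}
Since $\int^\infty ds/s=\infty$, for every integer $k\ge1$ we can choose $h_k\in C_c^1([0,\infty))$ with
\begin{equation}\label{hk}
0\le h_k\le1,\qquad h_k=1\text{ on }[0,k],\qquad|s\,h_k'(s)|\le1/k .
\end{equation}

\section{Mechanical preliminaries and the setting of the problem}

\subsubsection*{The Hooke law}
Let $\C$ be a symmetric positive definite operator on $\M$, and set $\rho(\tau):=(\C^{-1}\tau:\tau)^{1/2}$. Then $\rho(\C\xi)=|\xi|_\C$ and $\tau:\xi\le\rho(\tau)|\xi|_\C$. Expanding the square gives
\begin{equation}\label{curv}
\rho(\C\xi-\tau)^2\le2(1-\tau:\xi)\qquad\text{if }\rho(\tau)=1\text{ and }|\xi|_\C\le1 .
\end{equation}
For an $\M$-valued Radon measure $\sigma$ we denote by $\mu=\rho(\sigma)$ its variation with respect to the norm $\rho$. We write $\sigma=\hs\mu$, with $\hs$ Borel and $\rho(\hs)=1$. Unless otherwise stated, constants depend only on $n$ and $\C$.

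\subsubsection*{Optimal masses and optimal stresses}
Let $f\in L^1_\loc(\Om;\R^n)$. We apply the Hahn--Banach theorem to the functional $Ev\mapsto\int f\cdot v\,dx$, defined on a subspace of $C_0(\Om;\M)$. This gives
\begin{equation}\label{dual}
Z=\sup\Big\{\int_\Om f\cdot v\,dx:\ v\in C_c^\infty(\Om;\R^n),\ |Ev|_\C\le1\Big\},
\end{equation}
and shows that \eqref{P} has a solution if $Z<\infty$. We always assume $0<Z<\infty$. By \eqref{korn}, $Z\le C(\Om)\|f\|_{L^1}$ if $\Om$ is bounded. Also, $Z$ is finite if $\Om=\R^n$ and $f$ has compact support and zero resultant force and moment.

The next two lemmas are essentially contained in \cite{BB}. We include the short proofs.

\begin{lemma}\label{lem:mass}
The minimizers of $\mathcal C$ with total mass $m>0$ are the measures $\frac mZ\rho(\sigma)$, where $\sigma$ solves \eqref{P}.
\end{lemma}

\begin{proof}
Let $\nu$ have mass $m$ and finite compliance. By the Riesz theorem there is $s\in L^2_\nu$ with $-\Div(s\nu)=f$ and $\int\rho(s)^2d\nu=2\mathcal C(\nu)$. Hence $Z\le\int\rho(s)\,d\nu\le(2m\,\mathcal C(\nu))^{1/2}$, and equality forces $s\nu$ to solve \eqref{P} with $\rho(s)=Z/m$. Conversely, if $\nu=\frac mZ\rho(\sigma)$ with $\sigma$ a solution, then $\int f\cdot v\,dx\le\frac Zm\int|Ev|_\C\,d\nu$ for all test fields $v$. Thus $\mathcal C(\nu)\le Z^2/(2m)$.
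\end{proof}

\subsubsection*{Calibrations}
The following is a local formulation of (mk1)--(mk3).

\begin{definition}\label{def:cal}
Let $U\subset\R^n$ be open, $f\in L^1_\loc(U;\R^n)$, and let $\sigma$ be an $\M$-valued Radon measure on $U$ with $-\Div\sigma=f$. We say that $u\in C(U;\R^n)$ \emph{calibrates} $\sigma$ in $U$ if $Eu\in L^\infty$, $|Eu|_\C\le1$ a.e., and
\begin{equation}\label{cal}
\int\psi\,d\mu=\int\psi f\cdot u\,dx-\int(u\otimes\nabla\psi):d\sigma\qquad\text{for all }\psi\in C_c^\infty(U).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cal}
There is a field $u$ which calibrates every solution of \eqref{P} in $\Om$. If $\Om$ is bounded and Lipschitz, it can be chosen so that
\begin{equation}\label{ud}
|u(x)|\le C(\Om,\C)\,d(x),\qquad d(x):=\dist(x,\partial\Om).
\end{equation}
\end{lemma}

\begin{proof}
Let $(v_j)$ be a maximizing sequence in \eqref{dual}, extended by zero. By \eqref{korn} there are rigid motions $R_j$ such that a subsequence of $v_j-R_j$ converges locally uniformly in $\R^n$ to a field $u$ with $|Eu|_\C\le1$. If $\sigma$ solves \eqref{P}, then $1-\hs:Ev_j\ge0$ and
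\[
\int_\Om(1-\hs:Ev_j)\,d\mu=Z-\int_\Om f\cdot v_j\,dx\to0 .
\]
Testing the equilibrium equation with $\psi(v_j-R_j)$ and passing to the limit, we obtain \eqref{cal}.

If $\Om$ is bounded we may take $R_j=0$, so that $u=0$ outside $\Om$. If it is also Lipschitz, the ball $B:=B_{2d(x)}(x)$ contains a ball of radius $c\,d(x)$ disjoint from $\Om$. The rigid motion given by \eqref{korn} on $B$ is bounded by $Cd(x)$ on the smaller ball, hence on $B$. This proves \eqref{ud}.
\end{proof}

\subsubsection*{A condition on the Hooke law}
For $\ell\ge0$ let $Q_\ell$ be the quadratic form on $(\M)^n$ defined by
\[
Q_\ell(\nabla\xi):=\sum_k|\partial_k\xi|_\C^2+\ell\,\Div(\C\xi)\cdot\B\xi .
\]
We fix $q_0=q_0(n,\C)\in(0,\frac12]$ such that $Q_\ell\ge\frac12Q_0$ for $0\le\ell\le q_0$. The condition needed for $L^2$ loads is that
\begin{equation}\label{cordes}
Q_1\text{ is positive definite.}
\end{equation}

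\begin{lemma}\label{lem:iso}
Let $\C\xi$ be a positive multiple of $\xi+\lambda(\tr\xi)I$, with $\lambda>-1/n$. If $n=2$, then \eqref{cordes} holds if and only if $\lambda<5/2$. If $n=3$, it holds if and only if $20\lambda^2-28\lambda-11<0$.
\end{lemma}

\begin{proof}
Put $T_{kij}:=\partial_k\xi_{ij}$, $\mathsf a:=\Div\xi$ and $\mathsf b:=\nabla\tr\xi$. Up to a positive factor,
\[
Q_1=|T|^2+\mathsf a\cdot(2\mathsf a-\mathsf b)+2\lambda\,\mathsf a\cdot\mathsf b .
\]
Decompose $T$ orthogonally as $T_{kij}=T^0_{kij}+y_k\delta_{ij}+z_i\delta_{jk}+z_j\delta_{ik}$, where all traces of $T^0$ vanish. Then $\mathsf a=y+(n+1)z$, $\mathsf b=ny+2z$, and $|T|^2=|T^0|^2+n|y|^2+4y\cdot z+2(n+1)|z|^2$. Therefore
\[
Q_1-|T^0|^2=\begin{cases}(2+4\lambda)|y+2z|^2+(10-4\lambda)|z|^2&\text{if }n=2,\\
(2+6\lambda)|y|^2+(6+28\lambda)\,y\cdot z+(32+16\lambda)|z|^2&\text{if }n=3.\end{cases}
\]
The determinant of the last form is $55+140\lambda-100\lambda^2$.
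\end{proof}

In terms of the Poisson ratio $\nu$, we have $\lambda=\nu/(1-\nu)$ in plane stress and $\lambda=\nu/(1-2\nu)$ for $n=3$. This gives the ranges stated in the introduction.

\section{The Monge--Kantorovich system: local estimates}

Throughout this section $u$ calibrates $\sigma$ in an open set $U$, with load $f$. We set $\mu:=\rho(\sigma)$ and $S:=\C Eu\in L^\infty(U;\M)$. Our difference quotients compare the direction of the stress at $x$ with the values of $S$ nearby:
\[
\Theta_\e(x):=\Big(\int K(z)\,\rho\big(S(x+\e z)-\hs(x)\big)^2dz\Big)^{1/2}\le2 .
\]

\begin{proposition}\label{prop:diff}
Let $f\in BD_\loc(U)$, $\varphi\in C_c^\infty(U)$, and $0<\e<\dist(\supp\varphi,\partial U)$. Then
\begin{equation}\label{diff}
\int\varphi^2\Theta_\e^2\,d\mu\le C\e^2\Big(\int|\nabla\varphi|^2d\mu+|E(\varphi^2f)|(U)\Big).
\end{equation}
Moreover $\hs=S$ a.e.\ on $\{\mu^a>0\}$, so that $\sigma^a=\mu^aS$.
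\end{proposition}

\begin{proof}
Let $w:=K_\e*u$. Near $\supp\varphi$ both $w$ and $Ew=K_\e*Eu$ are continuous. We test the equilibrium equation with $\varphi^2w$ and subtract the result from \eqref{cal} with $\psi=\varphi^2$:
\begin{equation}\label{d1}
\int\varphi^2(1-\hs:Ew)\,d\mu=\int\varphi^2f\cdot(u-w)\,dx-\int\big((u-w)\otimes\nabla\varphi^2\big):d\sigma .
\end{equation}
By \eqref{curv}, the left-hand side is at least $\frac12\int\varphi^2\Theta_\e^2\,d\mu$.

The field $H:=G_\e*Eu$ is of class $C^1$ and $|H|\le C$. By \eqref{kernel} and \eqref{key},
\begin{equation}\label{d2}
w-u=\e^2\Delta(G_\e*u)=\e^2\B H .
\end{equation}
This holds at every point, since both sides are continuous. An integration by parts shows that the first term on the right of \eqref{d1} is at most $C\e^2|E(\varphi^2f)|(U)$.

Next, $\nabla G$ has zero integral, so
\[
\partial_kH(x)=\frac1\e\int\partial_kG(z)\big(Eu(x-\e z)-\C^{-1}\hs(x)\big)\,dz .
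\]
Since $|\nabla G|\le K$, formula \eqref{d2} and Jensen's inequality give $|w-u|\le C\e\,\Theta_\e$. Hence the last term in \eqref{d1} is at most
\[
C\e\int|\varphi||\nabla\varphi|\Theta_\e\,d\mu\le\frac14\int\varphi^2\Theta_\e^2\,d\mu+C\e^2\int|\nabla\varphi|^2d\mu ,
\]
and \eqref{diff} follows.

Finally, $\rho(K_\e*S-\hs)\le\Theta_\e\to0$ in $L^2_\loc(\mu)$, while $K_\e*S\to S$ in $L^1_\loc(U)$. This proves the last assertion.
\end{proof}

We now use \eqref{diff} to renormalize the equilibrium equation.

\begin{proposition}\label{prop:ren}
Let $f\in BD_\loc(U)$. Then:
\begin{itemize}
\item[(i)] $-\Div\sigma^a=f$ and $\Div\sigma^s=0$ in $U$;
\item[(ii)] if $m\in L^1_\loc(U)$ satisfies $|m|\le\mu^a$ and $\Div(mS)=0$, then $\Div(|m|S)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an open set $V\subset\subset U$. In this proof $\e$ is small, $\Theta:=\Theta_{2\e}$, and constants may depend on $V$, $f$ and $\sigma$. Let $\tilde\kappa_\e:=\e^{-n}1_{B_\e}$. By \eqref{diff}, the functions
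\[
g^\e:=\tilde\kappa_\e*\big((1+\e^{-2}\Theta^2)\mu\big)
\]
are bounded in $L^1(V)$. Since $K\ge1/\omega$ on $B_1$, whenever $y\in V$ and $|x-y|<\e$ we have
\begin{equation}\label{osc}
\e^{-n}\int_{B_\e(y)}|S(x')-\hs(x)|^2dx'\le C\Theta(x)^2,\qquad|S_\e(y)-\hs(x)|\le C\Theta(x).
\end{equation}

\medbreak\noindent\textit{Step 1: Proof of} (i).
From $\Div\sigma_\e=-f_\e$ we get
\[
(\sigma_\e\nabla\mu_\e+\mu_\e f_\e)(y)=\iint\kappa_\e(y-x)\big(\hs(x)-\hs(x')\big)\nabla\kappa_\e(y-x')\,d\mu(x)\,d\mu(x').
\]
By \eqref{osc}, $|\hs(x)-\hs(x')|\le C(\Theta(x)+\Theta(x'))$ in this integral. Therefore
\[
|\sigma_\e\nabla\mu_\e+\mu_\e f_\e|\le C\big(\kappa_\e*(\Theta\mu)\big)\big(|\nabla\kappa_\e|*\mu\big)+C\mu_\e\,|\nabla\kappa_\e|*(\Theta\mu).
\]
The last term is at most $C\mu_\e g^\e$. So is the first, because $|\nabla\kappa_\e|\le C\e^{-1}(\kappa_\e\tilde\kappa_\e)^{1/2}$ and the Cauchy--Schwarz inequality give
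\[
\kappa_\e*(\Theta\mu)\le C\e\,(\mu_\e g^\e)^{1/2},\qquad|\nabla\kappa_\e|*\mu\le C\e^{-1}(\mu_\e g^\e)^{1/2}.
\]
With $h_k$ as in \eqref{hk}, we conclude that
\[
\big|\Div\big(h_k(\mu_\e)\sigma_\e\big)+h_k(\mu_\e)f_\e\big|=|h_k'(\mu_\e)\,\sigma_\e\nabla\mu_\e|\le\frac Ck\,(|f_\e|+g^\e)\quad\text{in }V.
\]
For fixed $k$ the fields $h_k(\mu_\e)\sigma_\e$ are uniformly bounded, because $\rho(\sigma_\e)\le\mu_\e$. They converge a.e.\ to $h_k(\mu^a)\sigma^a$. Hence, for $v\in C_c^\infty(V;\R^n)$,
\[
\Big|\int h_k(\mu^a)\,(\sigma^a:Ev-f\cdot v)\,dx\Big|\le\frac Ck\|v\|_{L^\infty}.
\]
Letting $k\to\infty$ proves (i).

\medbreak\noindent\textit{Step 2: Proof of} (ii).
Let $r^\e:=\Div(m_\e S_\e)$. Using $\Div(mS)_\e=0$ and $\int\nabla\kappa_\e=0$, we can write
\[
r^\e(y)=\int\big(S_\e(y)-S(x)\big)\nabla\kappa_\e(y-x)\,\big(m(x)-m_\e(y)\big)\,dx .
\]
Since $|m(x)-m_\e(y)|\le\mu^a(x)+(\mu^a)_\e(y)$, the Cauchy--Schwarz inequality gives $\|r^\e\|_{L^1(V)}^2\le CA_\e B_\e$, where
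\begin{align*}
A_\e&:=\int_V\int\tilde\kappa_\e(y-x)\,|m(x)-m_\e(y)|\,dx\,dy,\\
B_\e&:=\e^{-2}\int_V\int\tilde\kappa_\e(y-x)\big(\mu^a(x)+(\mu^a)_\e(y)\big)|S_\e(y)-S(x)|^2dx\,dy .
\end{align*}
By continuity of translations in $L^1$ we have $A_\e\to0$.

We claim that $B_\e$ is bounded. As $S=\hs$ a.e.\ on $\{\mu^a>0\}$, the second inequality in \eqref{osc} bounds the part containing $\mu^a(x)$ by $C\int_Vg^\e\,dy$. For the other part, \eqref{osc} gives
\[
\int\tilde\kappa_\e(y-x)|S_\e(y)-S(x)|^2dx\le C\Theta(x')^2\qquad\text{for every }x'\in B_\e(y).
\]
We integrate this against $\kappa_\e(y-x')\mu^a(x')\,dx'$ and obtain the same bound.

Thus $r^\e\to0$ in $L^1(V)$. Since $\Div(|m_\e|S_\e)=\operatorname{sign}(m_\e)\,r^\e$ and $|m_\e|S_\e\to|m|S$ in $L^1(V)$, assertion (ii) follows.
\end{proof}

To treat loads without derivatives, and to obtain higher integrability, we weight the estimate with a function of the density. For $\iota\in\{0,1\}$, $q\in[0,q_0]$ and $M>1$ let
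\begin{equation}\label{beta}
\beta(s):=\begin{cases}s^{1+\iota}&0\le s\le1,\\ s^{1+q}&1\le s\le M,\\ M^qs&s\ge M,\end{cases}
\qquad\ell(s):=\frac{s\beta'(s)}{\beta(s)}-1\in\{\iota,q,0\}.
\end{equation}
At corners we use right derivatives. Since $q\le\frac12$, we have
\begin{equation}\label{betaprop}
\beta\le M^qs,\qquad(\beta')^2\le4(1+s),\qquad|\beta'-(1-\iota)|\le2\beta^{1/2},\qquad\ell^2\beta\le1+q^2\beta .
\end{equation}
For a compactly supported Lipschitz function $\varphi$ we also set
\[
N_1(\varphi):=\int\varphi^2|f|^2dx,\qquad N_0(\varphi):=N_1(\varphi)+\int\varphi^2d|Ef|+\int|\nabla\varphi^2||f|\,dx .
\]

\begin{lemma}\label{lem:app}
Let $f\in L^2_\loc(U;\R^n)$, and let $V\subset\subset U$ be open with $\mu(\partial V)=0$. There exist $f_j\to f$ in $L^2(V)$, positive functions $a_j\in L^\infty(V)\cap H^1_\loc(V)$, and matrix fields $S_j\in L^2(V)\cap H^1_\loc(V)$ with the following properties.
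\begin{itemize}
\item[(a)] $a_j\wto\mu$ weakly$^*$ as measures in $V$, $\int_Va_j\,dx\to\mu(V)$, and
\[
\int_Va_j\big(|\rho(S_j)-1|+|1-S_j:Eu|\big)\,dx\to0 .
\]
\item[(b)] If $b$ is Lipschitz and piecewise $C^1$, then $b(a_j)S_j\in H^1_\loc(V)$ and
\begin{equation}\label{chain}
\Div\big(b(a_j)S_j\big)=-b'(a_j)f_j+\big(b(a_j)-a_jb'(a_j)\big)\Div S_j .
\end{equation}
\item[(c)] Assume either that $\iota=1$ and \eqref{cordes} holds, or that $\iota=0$ and $f\in BD_\loc(U)$. Then for every Lipschitz $\varphi$ with compact support in $V$, as $j\to\infty$,
\begin{equation}\label{weighted}
\int\varphi^2\beta(a_j)|\nabla S_j|^2dx\le C\int|\nabla\varphi|^2\beta(a_j)\,dx+CN_\iota(\varphi)+o(1).
\end{equation}
The constant $C$ depends only on $n$ and $\C$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: The regularized problem.}
Let $\e,\theta\in(0,\frac12]$ and let $\delta>0$ be small. Define
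\[
W(\xi):=\frac\e2|\xi|_\C^2+\frac1{2\e}\big((|\xi|_\C-1)^+\big)^2,\qquad A(t):=\e+\frac1\e\Big(1-\frac1t\Big)^+ .
\]
Then $DW(\xi)=A(|\xi|_\C)\C\xi$, the function $A$ is nondecreasing, and $\e\le A\le2/\e$. Let $X:=H^s(\R^n;\M)$ with $s>2+n/2$, so that $X$ embeds in $C^2$. The functional
\[
\int_VW\big((1-\theta)Eu+Ew+\eta\big)\,dx-\int_V\sigma_\delta:(Ew+\eta)\,dx+\frac12\|\eta\|_X^2
\]
is convex and, by Korn's inequality, coercive on $H^1_0(V;\R^n)\times X$. Let $(w,\eta)$ be a minimizer, and put
\[
v:=(1-\theta)u+w,\qquad\xi:=Ev+\eta,\qquad t:=|\xi|_\C,\qquad a:=A(t),\qquad\tau:=a\,\C\xi .
\]
The Euler--Lagrange equations are
\begin{equation}\label{EL}
-\Div\tau=f_\delta\ \text{ in }V,\qquad(\eta,\eta')_X=\int_V(\sigma_\delta-\tau):\eta'\,dx\quad\text{for all }\eta'\in X .
\end{equation}

The map $DW$ is Lipschitz and strongly monotone, and $\eta$, $f_\delta$ are of class $C^1$. The usual difference quotient argument with Korn's inequality in $L^2$ therefore gives $v\in H^2_\loc(V)$. Since $tA'(t)$ is bounded, $|\xi||\nabla a|\in L^2_\loc(V)$. The chain rule then gives (b) for the triple $(a,\C\xi,f_\delta)$. Corners of $b$ are harmless, because $\nabla a=0$ a.e.\ on each level set of $a$.

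\medbreak\noindent\textit{Step 2: Convergence.}
Testing \eqref{EL} with $(w,\eta)$ we obtain
\[
\|\eta\|_X^2+\int_V\big(at^2-(1-\theta)\tau:Eu\big)\,dx=\int_V\big(\sigma_\delta:\xi-(1-\theta)\sigma_\delta:Eu\big)\,dx .
\]
Since $at=\e t+\e^{-1}(t-1)^+$ and $\rho(\sigma_\delta)\le\mu_\delta$, we have
\[
at^2\ge at+\frac1\e\big((t-1)^+\big)^2-\e,\qquad\sigma_\delta:\xi\le\mu_\delta+\frac\e2\mu_\delta^2+\frac1{2\e}\big((t-1)^+\big)^2 .
\]
It follows that
\begin{multline}\label{energy}
\|\eta\|_X^2+\frac1{2\e}\int_V\big((t-1)^+\big)^2dx+\theta\int_Vat\,dx+(1-\theta)\int_V(at-\tau:Eu)\,dx\\
\le\theta\int_V\mu_\delta\,dx+\int_V(\mu_\delta-\sigma_\delta:Eu)\,dx+\e\int_V(1+\mu_\delta^2)\,dx .
\end{multline}
All terms on the left are nonnegative, because $\rho(\tau)=at$.

Take $\psi\in C_c^\infty(U)$ with $\psi\ge1_V$. By \eqref{cal}, as $\delta\to0$,
\[
\int\psi\,\sigma_\delta:Eu\,dx=\int\psi f_\delta\cdot u\,dx-\int\sigma_\delta:(u\otimes\nabla\psi)\,dx\to\int\psi\,d\mu .
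\]
As $\mu_\delta-\sigma_\delta:Eu\ge0$, the second integral on the right of \eqref{energy} tends to zero.

We take $\theta_j:=1/j$, then $\delta_j\to0$, and then $\e_j\to0$, in such a way that the last two terms in \eqref{energy} are at most $j^{-2}$. We also require $\e_j\|f_j\|_{C^1(\overline V)}^2\le1$, where $f_j:=f_{\delta_j}$. The corresponding objects carry the index $j$, and $S_j:=\C\xi_j$. The right-hand side of \eqref{energy} is then $\theta_j(\mu(V)+o(1))$. Consequently
\begin{equation}\label{conv}
\|\eta_j\|_X\to0,\qquad\int_V\big((t_j-1)^+\big)^2dx=o(\e_j),\qquad\int_V(a_jt_j-\tau_j:Eu)\,dx\to0,
\end{equation}
and $\limsup_j\int_Va_jt_j\,dx\le\mu(V)$.

From $a\le at+\e$ and $a(t-1)^2\le\e+2\e^{-1}((t-1)^+)^2$ we infer that $a_j$ is bounded in $L^1(V)$ and that
\begin{equation}\label{conv2}
\int_Va_j\big(|t_j-1|+|t_j^2-1|\big)\,dx\to0 .
\end{equation}
Together with \eqref{conv}, this gives the displayed limit in (a). By the second equation in \eqref{EL}, $\tau_j\to\sigma$ in the sense of distributions in $V$. Hence every weak$^*$ limit of $a_j$, being also a limit of $\rho(\tau_j)$, is at least $\mu$ on $V$. Its mass is at most $\limsup_j\int_Va_j\,dx\le\mu(V)$, so it equals $\mu$. This proves (a).

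\medbreak\noindent\textit{Step 3: The weighted estimate.}
We drop the index $j$, except in $f_j$, and write $\beta$, $\beta'$, $\ell$ for their values at $a$. The field $\Xi:=\varphi^2\beta\,\C\xi$ belongs to $H^1$ and has compact support. By approximating $v$ in $H^2_\loc$ with smooth fields we see that
\[
\int\Div\Xi\cdot\Delta v\,dx=\sum_k\int\partial_k\Xi:\partial_kEv\,dx=\sum_k\int\partial_k\Xi:\partial_k\xi\,dx+\int\Xi:\Delta\eta\,dx .
\]
By \eqref{chain} and the identity $\C\xi:\partial_k\xi=t\,\partial_kt$,
\begin{align*}
\Div\Xi&=-\varphi^2\big(\beta'f_j+\ell\beta\Div(\C\xi)\big)+\beta\,\C\xi\,\nabla\varphi^2,\\
\sum_k\partial_k\Xi:\partial_k\xi&=\varphi^2\beta\,Q_0(\nabla\xi)+\varphi^2(\beta\circ A)'(t)\,t|\nabla t|^2+\beta\,t\nabla t\cdot\nabla\varphi^2 .
\end{align*}
The term containing $(\beta\circ A)'$ is nonnegative, and we discard it. By \eqref{key}, $\Delta v=\B\xi-\B\eta$. With $\gamma:=\|\eta\|_{C^2}$, which tends to zero, we arrive at
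\begin{multline*}
\int\varphi^2\beta\,Q_\ell(\nabla\xi)\,dx\le-\int\varphi^2\beta'f_j\cdot\Delta v\,dx\\
+C\int|\varphi||\nabla\varphi|\,\beta t\,(|\nabla\xi|+\gamma)\,dx+C\gamma\int\varphi^2\beta\,(|\nabla\xi|+t)\,dx .
\end{multline*}
In both cases of (c) we have $Q_\ell(\nabla\xi)\ge c|\nabla\xi|^2$ for $\ell\in\{\iota,q,0\}$. The third inequality in \eqref{betaprop} and Young's inequality give
\begin{multline*}
\frac c2\int\varphi^2\beta|\nabla\xi|^2dx\le(1-\iota)\Big|\int\varphi^2f_j\cdot\Delta v\,dx\Big|+C\int\varphi^2|f_j|^2dx\\
+C\int|\nabla\varphi|^2\beta t^2dx+C\gamma\int\varphi^2\beta(1+t^2)\,dx .
\end{multline*}
Since $\beta\le M^qa$, by \eqref{conv2} the last term is $o(1)$, and $t^2$ can be replaced by $1$ in the preceding one at the cost of $o(1)$. This proves \eqref{weighted} for $\iota=1$.

If $\iota=0$, we use \eqref{key} once more and integrate by parts:
\[
\Big|\int\varphi^2f_j\cdot\Delta v\,dx\Big|\le C\int|E(\varphi^2f_j)|\big(1+(t-1)^+\big)\,dx\le CN_0(\varphi)+o(1).
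\]
The last inequality follows from \eqref{conv} and $\e_j\|f_j\|_{C^1(\overline V)}^2\le1$.
\end{proof}

The lemma provides a substitute for Proposition~\ref{prop:ren}(i).

\begin{proposition}\label{prop:L2}
Let $f\in L^2_\loc(U;\R^n)$ and assume \eqref{cordes}. Then there is $\tau\in L^1_\loc(U;\M)$ such that $-\Div\tau=f$ in $U$ and $\rho(\tau)\le\mu^a$ a.e.
\end{proposition}

\begin{proof}
Let $V$ be as in Lemma~\ref{lem:app} and let $V'\subset\subset V$. By \eqref{weighted} with $\iota=1$ and $q=0$, the integrals of $a_j|\nabla S_j|^2$ over $V'\cap\{a_j\ge1\}$ are bounded. Set $\tau_{j,k}:=h_k(a_j)a_jS_j$. By \eqref{chain} and \eqref{hk},
\[
\int_{V'}|\Div\tau_{j,k}+f_j|\,dx\le\int_{V'\cap\{a_j\ge k\}}\Big(2|f_j|+\frac Cka_j|\nabla S_j|\Big)dx\le C'k^{-1/2},
\]
with $C'$ independent of $j$ and $k$. Here we used the Cauchy--Schwarz inequality and $|\{a_j\ge k\}|\le C'/k$.

Moreover $\rho(\tau_{j,k})\le h_k(a_j)a_j+a_j|\rho(S_j)-1|$. For fixed $k$ the first term is uniformly bounded and at most $a_j$, while the second tends to zero in $L^1(V)$. Hence a subsequence of $(\tau_{j,k})_j$ converges weakly in $L^1(V)$ to a field $\tau_k$ with $\rho(\tau_k)\le\mu$ as measures. Since $\tau_k$ is a function, $\rho(\tau_k)\le\mu^a$ a.e. The estimate above shows that $-\Div\tau_k\to f$ in the sense of distributions in $V$.

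The set of fields satisfying $\rho(\tau)\le\mu^a$ is weakly compact in $L^1$ of every compact subset of $U$. We conclude by letting $k\to\infty$, and then exhausting $U$ by sets $V$ with $\mu(\partial V)=0$.
\end{proof}

\section{Regularity and uniqueness result}

We can now prove the main theorem. By Lemma~\ref{lem:mass}, its statements about $\mu=\rho(\sigma)$ apply to all optimal masses, up to a constant factor.

\begin{theorem}\label{main}
Let $\Om\subset\R^n$ be open, let $\C$ be symmetric and positive definite, and let $f\in L^1_\loc(\Om;\R^n)$ with $0<Z<\infty$.
\begin{itemize}
\item[(i)] If $f\in BD_\loc(\Om)$, then \eqref{P} has exactly one solution, and it belongs to $L^1(\Om;\M)$.
\item[(ii)] If $f\in L^2_\loc(\Om;\R^n)$ and \eqref{cordes} holds, then every solution of \eqref{P} belongs to $L^1(\Om;\M)$.
\item[(iii)] Let $\Om$ be bounded and Lipschitz. There are $p>1$ and $C$, depending only on $\Om$ and $\C$, such that every solution satisfies
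\begin{align}
\|\mu\|_{L^p(\Om)}&\le C\big(\|f\|_{L^2(\Om)}+|Ef|(\Om)\big)&&\text{if }f\in L^2(\Om;\R^n)\cap BD(\Om),\label{Lp0}\\
\|\mu\|_{L^p(\Om)}&\le C\|f\|_{L^2(\Om)}&&\text{if }f\in L^2(\Om;\R^n)\text{ and \eqref{cordes} holds}.\label{Lp1}
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}
Let $u$ be the calibration given by Lemma~\ref{lem:cal}, and let $S=\C Eu$.

\medbreak\noindent\textit{Step 1: Absolute continuity.}
Let $\sigma$ be a solution. Proposition~\ref{prop:ren}(i) in case (i), and Proposition~\ref{prop:L2} in case (ii), give a field $\tau$ with $-\Div\tau=f$ and $\rho(\tau)\le\mu^a$. This field is admissible in \eqref{P}. Hence $\mu(\Om)=Z\le\mu^a(\Om)$, that is, $\mu^s=0$.

\medbreak\noindent\textit{Step 2: Uniqueness.}
Let $f\in BD_\loc(\Om)$ and let $\sigma_1$, $\sigma_2$ be solutions. By Step~1 and Proposition~\ref{prop:diff}, $\sigma_i=\mu_iS$ with $\mu_i\in L^1(\Om)$. Their average is a solution, with mass $\mu=\frac12(\mu_1+\mu_2)$. The function $m:=\frac12(\mu_1-\mu_2)$ satisfies $|m|\le\mu$ and $\Div(mS)=0$. By Proposition~\ref{prop:ren}(ii), the field $(\mu-|m|)S$ is admissible in \eqref{P}. Its cost is $Z-\int_\Om|m|\,dx$, so $m=0$.

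\medbreak\noindent\textit{Step 3: Higher integrability.}
We take $\iota=0$ for \eqref{Lp0} and $\iota=1$ for \eqref{Lp1}. By homogeneity we may assume that the norm of $f$ on the right-hand side equals one; then $\mu(\Om)\le C$. In this step constants may also depend on $\Om$, but not on the parameters $q\in(0,q_0]$, $M>1$ and $r>0$.

Let $\zeta:=\min\{1,(d/r-1)^+\}$, so that $d\,|\nabla\zeta|\le2$. Choose $r'\in(0,r)$ such that $V:=\{x\in\Om:d(x)>r'\}$ satisfies $\mu(\partial V)=0$, and apply Lemma~\ref{lem:app}. Set
\[
I_j:=\int_V\beta(a_j)\,dx,\qquad m_r:=\mu(\{x\in\Om:d(x)\le2r\}).
\]
The sequence $I_j$ is bounded. By Lemma~\ref{lem:app}(a), $\limsup_j\int_{V\cap\{d\le2r\}}a_j\,dx\le m_r$.

We test \eqref{chain}, for $b=\beta$, with $\zeta u$. With $\beta$, $\beta'$, $\ell$ evaluated at $a_j$, this gives
\begin{equation}\label{test}
\int\zeta\beta\,S_j:Eu\,dx=\int\zeta\beta'f_j\cdot u\,dx+\int\zeta\ell\beta\,u\cdot\Div S_j\,dx-\int\beta\,S_ju\cdot\nabla\zeta\,dx .
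\end{equation}
We estimate the four terms by means of \eqref{ud}, \eqref{betaprop} and Lemma~\ref{lem:app}(a). The left-hand side is at least $I_j-M^qm_r-o(1)$. On the right, the first term is at most $C+o(1)$, and the third is at most $CM^qm_r+o(1)$ in absolute value. For the second we apply \eqref{weighted} with $\varphi:=\zeta d$, which satisfies $|\nabla\varphi|\le3$ and $N_\iota(\varphi)\le C$:
\begin{align*}
\int\zeta\ell\beta\,u\cdot\Div S_j\,dx&\le C\Big(\int\varphi^2\beta|\nabla S_j|^2dx\Big)^{1/2}\Big(\int_V\ell^2\beta\,dx\Big)^{1/2}\\
&\le C\big(1+I_j+o(1)\big)^{1/2}\big(1+q^2I_j\big)^{1/2}\le C_1q\,I_j+\frac Cq+o(1).
\end{align*}
We now fix $q:=\min\{q_0,1/(2C_1)\}$. Then \eqref{test} yields
\[
\limsup_{j\to\infty}I_j\le C+CM^qm_r .
\]

Let $\Phi_M$ be the convex $C^1$ function which equals $s^{1+q}$ on $[0,M]$ and is affine on $[M,\infty)$. Then $\Phi_M\le2\beta+1$. We know from Step~1 that $\mu\in L^1(\Om)$, and $a_j\wto\mu$ in $V$. By lower semicontinuity of convex integrals \cite[Theorem~2.34]{AFP},
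\[
\int_{\{d>r\}}\Phi_M(\mu)\,dx\le C+CM^qm_r .
\]
We let first $r\to0$, so that $m_r\to0$, and then $M\to\infty$. This proves (iii) with $p=1+q$.
\end{proof}

We end with two remarks on the scope of the result.

\begin{remark}\label{rem:local}
In the general setting of \cite{BB} the mass is confined to a closed design region, only a part of the boundary is clamped, and the load may be any measure. Mass can then concentrate on the free boundary, and bars can start from point loads. Consider a ball in the interior of the design region, away from the clamped set, on which the load is a function. The argument of Lemma~\ref{lem:cal} gives a calibration in this ball, so Section~4 applies. In particular, $\Div\sigma^s=0$ wherever the load is locally in $BD$, for instance where it vanishes. In such a region a rib exchanges no force with the diffuse part of the structure.
\end{remark}

\begin{remark}
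The theorem fails if $\rho$ is replaced by the norm of Michell's problem \cite{BGS}, which for $n=2$ is the sum of the absolute values of the eigenvalues. Let $\Om=\R^2$ and $f=-\nabla\phi$, where $\phi\in C_c^\infty(\R^2)$, $\phi\ge0$, and $\phi=1$ on $B_1$. Every admissible $\sigma$ satisfies $\int d(\tr\sigma)=\int f\cdot x\,dx$, so every positive semidefinite admissible $\sigma$ is optimal. Take $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$ and $\zeta(0)>0$. For small $c>0$ the measures
\[
\sigma=\phi I+c\,\cof D^2\big(\zeta(x)|x_1|\big)
\]
are admissible and positive semidefinite, and they charge the line $\{x_1=0\}$. Thus a smooth load has infinitely many optimal stresses with a singular part.
\end{remark}

\end{document}
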